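\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\e{{\rm e}}
\newcommand\dd{{\rm d}}
\newcommand\de{\partial}
\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\bx{{\mathbf x}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\tu{\tilde u}
\newcommand\tth{\tilde\theta}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\curl{curl}

\begin{document}
\title[A critical Richardson number in unbounded layers]{A critical Richardson number for the 3D Boussinesq equations \\ in layers of unlimited horizontal extent}
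\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that stratified plane Couette flow, and more generally any bounded parallel flow between two no-slip plates, has a critical Richardson number for global stability that does not depend on the horizontal size of the layer. Above a value determined by the Reynolds and Prandtl numbers alone, every finite-energy weak solution of the three-dimensional Boussinesq equations returns exponentially fast to the laminar state. This holds in all periodic boxes at once and in the infinite layer. For oscillating flows we prove that the dependence on the Reynolds number cannot be removed.

The proof uses no absorbing set. We split space-time according to the local Froude number of the solution. Where it is small, the Reynolds stress is nearly the time derivative of a pseudomomentum. Elsewhere it is controlled by the balance of streamwise momentum, localized with a logarithmic cutoff in time and in the streamwise variable.
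\end{abstract}

\maketitle
\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}
A fluid heated from above resists vertical motion. If it is also sheared, disturbances draw energy from the shear while buoyancy restrains them. This competition decides whether layers of the ocean and of the night-time atmosphere are turbulent or laminar. The standard model for it is the Boussinesq system
\begin{equation}\label{eq:Bouss}
\begin{cases}
\de_t V+(V\cdot\nabla)V+\nabla P=\nu\Delta V+\mathfrak g\Theta\hat y+f,\\
\de_t\Theta+V\cdot\nabla\Theta=\kappa\Delta\Theta,\\
\nabla\cdot V=0,
\end{cases}
\end{equation}
for the velocity $V$, the pressure $P$ and the temperature $\Theta$. Here $\nu,\kappa>0$ are the viscosity and the thermal diffusivity, $\mathfrak g>0$ is gravity, $\hat y=(0,1,0)$ points upward, and $f$ is a horizontal driving force.

\subsection{Stably stratified shear flows between two plates}
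We work in the layer
\[
(x,y,z)\in\Omega=\TT_{L_1}\times(0,1)\times\TT_{L_3},\qquad L_1,L_3\in(0,\infty],
\]
where $\TT_L=\RR/L\ZZ$ and $\TT_\infty=\RR$. The laminar states are
\begin{equation}\label{eq:laminar}
U=\big(U^1(t,y),0,U^3(t,y)\big),\qquad \Theta^s=1+\alpha y,\qquad \alpha>0,
\end{equation}
with hydrostatic pressure and $f=\de_tU-\nu\de_y^2U$. We assume that $U$ is smooth and that units are chosen so that
\begin{equation}\label{eq:U}
|U|,\ |\de_yU|,\ |\de_tU|,\ |\de_t\de_yU|\leq 1.
\end{equation}
The main example is the Couette flow $U=(y,0,0)$, for which $f=0$. Poiseuille flow and inflectional profiles are also allowed.

Set $V=U+u$, $\Theta=\Theta^s-\sqrt{\alpha/\mathfrak g}\,\theta$ and $\beta=\sqrt{\alpha\mathfrak g}$. With no-slip, isothermal plates, the perturbation $w=(u,\theta)$ solves
\begin{equation}\label{eq:pert}
\begin{cases}
\de_t u+(U+u)\cdot\nabla u+u^2\de_yU+\nabla p=\nu\Delta u-\beta\theta\hat y,\qquad \nabla\cdot u=0,\\
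\de_t\theta+(U+u)\cdot\nabla\theta-\beta u^2=\kappa\Delta\theta,\\
w|_{y=0}=w|_{y=1}=0.
\end{cases}
\end{equation}
Superscripts on $u$ and $U$ denote components. The Reynolds, Prandtl and Richardson numbers are $\nu^{-1}$, $\nu/\kappa$ and $\beta^2$.

By a \emph{weak solution} we mean one of Leray--Hopf type. That is, $w$ is weakly continuous in time with values in $L^2(\Omega)$, lies in $L^2(0,T;H^1_0(\Omega))$ for every $T$, and satisfies \eqref{eq:pert} against compactly supported test functions with divergence-free velocity part. Moreover, writing $\|\cdot\|$ for the $L^2(\Omega)$ norm,
\begin{equation}\label{eq:energy}
\frac12\|w(t)\|^2+\int_s^t\big(\nu\|\nabla u\|^2+\kappa\|\nabla\theta\|^2\big)\dd\tau\leq\frac12\|w(s)\|^2-\int_s^t\!\!\int_\Omega u^2\,u\cdot\de_yU
\end{equation}
for $s=0$ and almost every $s>0$, and all $t\geq s$. Strong solutions of finite energy belong to this class.

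\subsubsection{Richardson's question}
Richardson \cite{R20} proposed that turbulence dies out once the ratio that now bears his name exceeds a critical value. The theorem of Miles and Howard \cite{M61,H61} gives the value $1/4$ for the linear, inviscid problem with a steady shear. Whether there is a critical value for disturbances of finite size is still debated \cite{GSA07}. Simulations of wall-bounded flows show that the last turbulence to survive lives in localized patches, and that a flow which relaminarizes in a small box may stay turbulent in a larger one \cite{GA11,DCT15}. A critical Richardson number should therefore be independent of the box.

The energy method cannot provide one, since $\beta$ does not appear in \eqref{eq:energy}. Above the energy stability limit, some perturbations gain energy at the initial time however large $\beta$ is.

The stabilizing effect of buoyancy on the three-dimensional Couette flow was identified by Coti Zelati and Del Zotto \cite{CZDZ}. They showed that, in the linearized problem on $\TT\times\RR\times\TT$, the oscillation between $u^2$ and $\theta$ removes the lift-up effect. With Widmayer \cite{CZDZW} they proved nonlinear stability for perturbations of size $\nu^{11/12}$, and of size $\nu^{8/9}$ when $\beta\gtrsim\nu^{-1/2}$. On $\TT\times\RR^2$, Chen and Zhang \cite{CZ26} reached $\nu^{2/3}$ up to logarithms. For no-slip plates without background stratification, see \cite{CWZ24,LLW26}. All of these results concern small data.

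\subsection{Main results}
Our first theorem puts no restriction on the size of the perturbation or of the box. Throughout the paper,
\[
\mu:=\min\{1,\nu,\kappa\},\qquad \Lambda:=\max\{1,\nu,\kappa\}.
\]

\begin{theorem}[Global stability, uniformly in the horizontal extent]\label{thm:global}
There is an absolute constant $C_*$ with the following property. Let $\nu,\kappa>0$ and
\begin{equation}\label{eq:beta}
\beta\geq\Lambda\exp\big(C_*\mu^{-16}\big).
\end{equation}
Then, for all $L_1,L_3\in(0,\infty]$ and every $U$ satisfying \eqref{eq:U}, every weak solution of \eqref{eq:pert} obeys
\begin{equation}\label{eq:decay}
\|w(t)\|\leq 3\,\e^{-2\mu t}\|w(0)\|\quad\text{for all } t\geq0,\qquad \mu\int_0^\infty\|\nabla w\|^2\,\dd t\leq2\|w(0)\|^2.
\end{equation}
\end{theorem}

\begin{remark}
Under \eqref{eq:beta} there are no non-laminar steady states, traveling waves or periodic orbits of any horizontal period. In the infinite layer, a turbulent spot of arbitrarily large energy dies. The constants in \eqref{eq:decay} do not depend on the data, so transient growth is suppressed at every amplitude. The decay rate is of the same order as that of the heat equation in the layer.
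\end{remark}

\begin{remark}
Independence of $L_1$ and $L_3$ is the main difficulty. Arguments that exploit a fast restoring force at fixed Reynolds number, such as that of Gallet \cite{G15} for rotating flows, start from an a priori bound on the solution that grows with the size of the domain. In a wide layer such a bound leaves room for patches where the velocity is of order $\beta$ or larger. There the buoyancy oscillation is not fast compared with the nonlinearity. We do not exclude these patches. We show that they extract less energy from the shear than the flow dissipates.
\end{remark}

\begin{remark}
The bound \eqref{eq:beta} is far above the values seen in simulations, and the exponent $16$ is not optimized. The exponential comes only from the logarithmic cutoff in Lemma \ref{lem:cutoff}. We do not know whether it can be replaced by a power.
\end{remark}

Our second theorem shows that, in the class \eqref{eq:U}, some dependence on the Reynolds number is necessary, even at Prandtl number one.

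\begin{theorem}[No universal critical value]\label{thm:unstable}
Let $\beta>0$, $L_1=2\pi\beta$ and $L_3<\infty$. There exist $\varepsilon,\varpi\in(0,1)$ and $\nu_0>0$ such that, for
\[
U=(\varepsilon y\cos\varpi t,0,0)
\]
and all $\nu,\kappa\in(0,\nu_0]$, the linearization of \eqref{eq:pert} at $w=0$ has a solution whose $L^2$ norm grows exponentially.
\end{theorem}

\begin{remark}
The local Richardson number of this flow exceeds $\beta^2$ at all points and times. The mechanism is a parametric resonance, known in inviscid and numerical studies \cite{K65,MS98,Ra19}. Theorem \ref{thm:unstable} verifies it for the viscous problem with no-slip plates. For the steady Couette flow, we leave open whether a value of $\beta$ independent of $\nu$ suffices for global stability.
\end{remark}

Taken together, the two theorems answer Richardson's question for the class \eqref{eq:U}. A critical Richardson number exists, it is independent of the container, and it diverges with the Reynolds number.

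The closest earlier result that we know is due to Garaud, Gallet and Bischoff \cite{GGB15}. They proved energy stability of strongly stratified periodic shear flows for a reduced, low P\'eclet number model, in which buoyancy acts as a dissipation. For homogeneous fluids, polynomial Lyapunov functionals give global stability of two-dimensional flows modestly beyond the energy limit \cite{FGC22,DCG26}.

\subsection{Outline of the paper}
Section \ref{sec:stress} proves Theorem \ref{thm:global} by showing that the last term in \eqref{eq:energy} is a small fraction of the dissipation. We combine two classical identities. The first is the momentum balance behind the background method of Hopf \cite{Ho41} and of Doering and Constantin \cite{DC92}, which is effective at large amplitude. The second is the pseudomomentum balance of wave--mean flow theory \cite{EP61,SS92}, which is effective at amplitudes small compared with $\beta$. As in \cite{G15}, it turns an energy transfer into a time derivative. The new step is to join the two identities with a cutoff built from the solution. Section \ref{sec:osc} proves Theorem \ref{thm:unstable} by perturbing the spectrum of the period map, first in the shear and then in the dissipation.

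\section{Reynolds stress analysis}\label{sec:stress}
We write \eqref{eq:pert} as
\begin{equation}\label{eq:compact}
\de_tw+(\nabla p,0)=\beta Jw+Lw-u\cdot\nabla w,
\end{equation}
where
\[
Jw=(-\theta\hat y,\,u^2),\qquad Lw=(\nu\Delta u-u^2\de_yU,\,\kappa\Delta\theta)-U\cdot\nabla w.
\]
Theorem \ref{thm:global} will follow from the next estimate, whose proof does not use \eqref{eq:energy}.

\begin{proposition}\label{prop:stress}
Let $0<\delta\leq1/10$ and $\beta\geq\Lambda\exp(\delta^{-16})$. Let $I\subset(0,\infty)$ be a bounded open interval of length at least $1/2$, and let $a\in C_c^\infty(I)$ satisfy $0\leq a\leq1$ and $|\de_ta|\leq5$. Then every weak solution obeys
\[
\left|\int_I\!\int_\Omega a\,u^2\,u\cdot\de_yU\right|\leq C_0\,\delta\int_I\|\nabla w\|^2\,\dd t,
\]
with an absolute constant $C_0$.
\end{proposition}

The variables $x$ and $z$ play symmetric roles, so it suffices to bound the contribution of $U^1$. We fix $\delta,\beta,I,a$ and $w$ as in the proposition until Section \ref{sub:proof}.

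\subsection{Notation and conventions}
We write $A\lesssim B$ if $A\leq CB$ with an absolute constant $C$. The horizontal variable is $\bx=(x,z)$, with gradient $\nabla_h$ and Laplacian $\Delta_h$, and $v_h=(v^1,v^3)$. A prime on a function of $(t,y)$ denotes $\de_y$. The symbol $\iint$ stands for the integral over $I\times\Omega$, and
\[
D:=\int_I\|\nabla w\|^2\,\dd t.
\]
The Poincar\'e inequality $\pi\|f\|\leq\|\de_yf\|$ holds on $H_0^1(\Omega)$ for all $L_1,L_3$, and we use it freely.

Functions on $\Omega$ are identified with their periodic lifts to $\RR\times(0,1)\times\RR$ and are extended by zero in $y$. Convolutions are taken in the whole space, so Young's inequality with an $L^1$ kernel holds uniformly in the periods. The lift of $w$ solves \eqref{eq:compact} in the infinite layer, as one sees by periodizing test functions.

Let $\rho\geq0$ be an even bump function on $\RR^3$ of unit mass, rescaled so that it is supported in the open ball of radius $\delta$. Set $\tilde f=\rho*f$. For $f\in H^1_0(\Omega)$ we have $\|f-\tilde f\|\leq\delta\|\nabla f\|$. With $d(y)=\min\{y,1-y\}$ and $\Sigma=\{d\leq3\delta\}$, the boundary condition also gives
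\begin{equation}\label{eq:wall}
\|\one_\Sigma f\|+\|\one_\Sigma\tilde f\|\lesssim\delta\|\nabla f\|.
\end{equation}

\subsection{The background profile}
Choose a smooth $\zeta(y)\in[0,1]$ with $\zeta=0$ for $d\leq2\delta$, $\zeta=1$ for $d\geq3\delta$, and $|\zeta'|\lesssim\delta^{-1}$. Define
\[
\psi=(U^1-c(t))\,\zeta,\qquad c(t)=\frac{\int_0^1U^1\zeta\,\dd y}{\int_0^1\zeta\,\dd y},\qquad \Psi=\int_0^y\psi .
\]
Both $\psi$ and $\Psi$ vanish for $d\leq2\delta$. By \eqref{eq:U}, the functions $\psi,\Psi,\de_t\psi,\de_t\Psi$ are bounded by an absolute constant, and
\[
|\psi'-\de_yU^1|\lesssim\delta^{-1}\one_\Sigma,\qquad |\psi'|+|\de_t\psi'|\lesssim1+\delta^{-1}\one_\Sigma .
\]
It follows from \eqref{eq:wall} that, for $f\in H^1_0(\Omega)$,
\begin{equation}\label{eq:hardy}
\|\psi'f\|+\|\psi'\tilde f\|+\|(\de_t\psi')\tilde f\|\lesssim\|\nabla f\|,
\end{equation}
and that $\iint|\psi'-\de_yU^1||u^1||u^2|\lesssim\delta D$. Proposition \ref{prop:stress} is thus reduced to
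\begin{equation}\label{eq:goal}
\left|\iint a\,\psi'u^1u^2\right|\lesssim\delta D.
\end{equation}

\subsection{A logarithmic cutoff}
We now build a function $\chi(t,\bx)$ that equals one wherever the local velocity is not small compared with $\beta$. The momentum balance will be sensitive to $\de_t\chi$ and $\beta\de_x\chi$ in $L^2$, but not to $\de_z\chi$. We can therefore use the fact that points have zero capacity in the $(\beta t,x)$-plane. Let $B(\bx)$ be the vertical cylinder in the lifted layer over the disc with center $\bx$ and radius $\delta^{-3}$.

\begin{lemma}\label{lem:cutoff}
There is a smooth, compactly supported $\chi:\RR\times\TT_{L_1}\times\TT_{L_3}\to[0,1]$ such that
\begin{gather}
\beta^{-1}|\de_t\chi|+|\nabla_h\chi|+|\nabla_h^2\chi|\lesssim\delta^3,\label{eq:chi1}\\
\|\de_t\chi\|_{L^2_{t,\bx}}+\|\de_t\de_x\chi\|_{L^2_{t,\bx}}+\beta\|\de_x\chi\|_{L^2_{t,\bx}}\lesssim\delta D^{1/2},\label{eq:chi2}\\
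\Lambda\,|\supp\chi|^{1/2}\lesssim\delta^2D^{1/2}.\label{eq:chi3}
\end{gather}
Moreover, if $\chi(t,\bx)<1$, then
\begin{equation}\label{eq:chi4}
\int_{\{s\in I:\ |s-t|\leq1/\beta\}}\|w(s)\|_{L^2(B(\bx))}^2\,\dd s\lesssim\delta^{11}\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $e(t,\bx)=\one_I(t)\int_0^1|w|^2\,\dd y$, whose integral over $\RR\times\TT_{L_1}\times\TT_{L_3}$ is at most $D$. The function $\mathsf k(X)=\exp(-\sqrt{1+|X|^2})$ on $\RR^3$ satisfies $|\nabla\mathsf k|+|\nabla^2\mathsf k|\lesssim\mathsf k$. Put $N=\lceil\delta^{-16}\rceil$ and, for $0\leq j<N$,
\[
\mathsf k_j(t,x,z)=\mathsf k\big(\delta^32^{-j}\beta t,\ \delta^32^{-j}x,\ \delta^3z\big),\qquad E_j=\delta^{-11}\beta^{-1}\,\mathsf k_j*e,
\]
with the convolution taken in $(t,x,z)$. Fix a smooth $H:\RR\to[0,1]$ with $H=0$ on $(-\infty,1/2]$ and $H=1$ on $[1,\infty)$. We define
\[
\chi=\frac1N\sum_{j=0}^{N-1}\chi_j,\qquad \chi_j=H(E_j).
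\]
The $E_j$ increase with $j$ and tend to zero at infinity. Hence the sets $S_j=\{E_j\geq1/2\}$ are compact and increasing. Since $\|\mathsf k_j\|_{L^1}\lesssim4^j\delta^{-9}\beta^{-1}$, Chebyshev's inequality gives
\begin{equation}\label{eq:Sj}
|S_j|\lesssim4^j\delta^{-20}\beta^{-2}D.
\end{equation}
Thus $\Lambda|\supp\chi|^{1/2}\lesssim2^N\delta^{-10}\exp(-\delta^{-16})D^{1/2}$, which implies \eqref{eq:chi3}.

Derivatives of $E_j$ of order at most two are bounded by $E_j$ times a constant and the scaling factors in $\mathsf k_j$. The derivatives of $H$ vanish unless $1/2\leq E_j\leq1$. This proves \eqref{eq:chi1}, and also
\[
|\de_t\chi_j|+|\de_t\de_x\chi_j|+\beta|\de_x\chi_j|\lesssim\beta\delta^32^{-j}\one_{S_j}.
\]
By \eqref{eq:Sj},
\[
\Big\|\sum_j2^{-j}\one_{S_j}\Big\|_{L^2_{t,\bx}}^2\leq2\sum_{i\leq j}2^{-i-j}|S_i|\leq4\sum_i4^{-i}|S_i|\lesssim N\delta^{-20}\beta^{-2}D.
\]
So the square of the left-hand side of \eqref{eq:chi2} is $\lesssim N^{-1}\delta^{-14}D\leq\delta^2D$.

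Finally, if $\chi(t,\bx)<1$ then $E_0(t,\bx)<1$. Since $\mathsf k_0\geq\e^{-\sqrt3}$ on $\{|t|\leq1/\beta,\ |\bx|\leq\delta^{-3}\}$, we obtain \eqref{eq:chi4}.
\end{proof}

\subsection{The momentum balance}
This part of the argument works at every amplitude, because the test function is bounded.

\begin{lemma}\label{lem:large}
We have $\left|\iint a\chi\,\psi'u^1u^2\right|\lesssim\delta D$.
\end{lemma}

\begin{proof}
Set $h=a\chi$ and
\[
\phi=\big(h\psi,\ -\de_xh\,\Psi,\ 0\big).
\]
This field is smooth, divergence-free and compactly supported in $I\times\Omega$. Testing the momentum equation with it gives
\[
\sum_{i,j}\iint u^iu^j\de_j\phi^i=-\iint u\cdot\de_t\phi+\beta\iint\theta\phi^2-\int_I\langle Lw,(\phi,0)\rangle\,\dd t.
\]
The term on the left with $i=1$ and $j=2$ is $\iint h\psi'u^1u^2$. Every other term on the left contains a horizontal derivative of $h$, multiplied by $\psi$ or $\Psi$. By \eqref{eq:chi1}, these terms are $O(\delta^3D)$.

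On the right, \eqref{eq:chi2} and \eqref{eq:chi3} give
\[
\|\de_t\phi\|_{L^2(I\times\Omega)}+\beta\|\phi^2\|_{L^2(I\times\Omega)}\lesssim\delta D^{1/2}+|\supp\chi|^{1/2}\lesssim\delta D^{1/2}.
\]
So the first two terms are $O(\delta D)$. Since $|\phi|+|\nabla\phi|\lesssim\delta^{-1}$, the last one is $\lesssim\Lambda\delta^{-1}|\supp\chi|^{1/2}D^{1/2}\lesssim\delta D$.
\end{proof}

\subsection{The pseudomomentum}
We need a compactly supported substitute for $\Delta_h^{-1}$. Let $\sigma\geq0$ be a radial bump function on $\RR^2$ of unit mass, rescaled so that it is supported in $|\bx|\leq\delta^{-1}$. Then $\|\nabla\sigma\|_{L^1}\lesssim\delta$. Let $G$ be the radial function that vanishes for $|\bx|\geq\delta^{-1}$ and satisfies
\[
\de_rG=\frac1{2\pi r}\int_{|\bx|>r}\sigma .
\]
For horizontal convolutions we then have $\Delta_h(G*f)=f-\sigma*f$. Define
\[
T_1f=\de_xG*f,\qquad T_3f=\de_zG*f,\qquad S=T_1\Delta_h=\de_x-(\de_x\sigma)*.
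\]
The kernels of $T_1$ and $T_3$ are odd, with
\[
\|\nabla G\|_{L^1}\leq\delta^{-1},\qquad \big\||\bx|\nabla G\big\|_{L^1}\leq\delta^{-2}.
\]
The operators $\nabla_hT_1$ and $\nabla_hT_3$ have norm at most $2$ on $L^2$, since the symbol of $G*$ is $-(1-\hat\sigma(\xi))/|\xi|^2$.

For an odd kernel $K$ and real functions $f,g$ of $\bx$, symmetrization gives
\[
\int gf\,(K*f)\,\dd\bx=\frac12\int\!\!\int K(\bx_1)\big(g(\bx)-g(\bx-\bx_1)\big)f(\bx)f(\bx-\bx_1)\,\dd\bx_1\dd\bx .
\]
Together with an integration by parts for the term $\de_x$ in $S$, this yields
\begin{equation}\label{eq:skew}
\left|\int gf\,Sf\,\dd\bx\right|+\delta^2\left|\int gf\,T_1f\,\dd\bx\right|\lesssim\|\nabla_hg\|_{L^\infty}\int|f|^2\,\dd\bx .
\end{equation}

For a vector field $v$, we set
\[
\cA v=T_1\big(\Delta_hv^2-\de_y\nabla_h\cdot v_h\big),\qquad \cB v=T_3\big(\de_zv^1-\de_xv^3\big).
\]
Both operators annihilate gradients, and $\cA(f\hat y)=Sf$, $\cB(f\hat y)=0$. Their adjoints
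\[
\cA^*f=\big(\de_x\de_yT_1f,\ -\Delta_hT_1f,\ \de_z\de_yT_1f\big),\qquad \cB^*f=\big(\de_zT_3f,\ 0,\ -\de_xT_3f\big)
\]
are divergence-free. The operators $\cA$ and $\cA^*$ are bounded from $\dot H^1$ to $L^2$. The operators $\cB$ and $\cB^*$ are bounded on $L^2$ and act on each horizontal plane separately.

If $\nabla\cdot v=0$, then $\Delta_hv^1=\de_z(\de_zv^1-\de_xv^3)-\de_x\de_yv^2$, and therefore
\begin{equation}\label{eq:divfree}
\cA v=Sv^2+T_1\de_y^2v^2,\qquad v^1-\sigma*v^1=\cB v-T_1\de_yv^2.
\end{equation}
We define
\[
\cZ=\psi\cA+\psi'\cB,\qquad Z=\cZ\tu .
\]
Up to a sign, $\beta^{-1}\tth Z$ is a regularized pseudomomentum density weighted by $\psi$. For $x$-independent flows it is essentially $\beta^{-1}\psi'\theta u^1$, which reflects the cancellation of the lift-up effect found in \cite{CZDZ}. By \eqref{eq:hardy},
\begin{equation}\label{eq:Z}
\|Z\|+\|(\de_t\cZ)\tu\|\lesssim\|\nabla u\|,\qquad\text{where }\de_t\cZ=\de_t\psi\,\cA+\de_t\psi'\,\cB .
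\end{equation}

For a point $X$ with $d\geq2\delta$, put $\rho_X=\rho(\cdot-X)$. The values of $\tth$, $\cA\tu$ and $\delta^{-1}\cB\tu$ at $X$ are the pairings of the lift of $w$ with
\begin{equation}\label{eq:tests}
\varphi_1=(0,\rho_X),\qquad \varphi_2=(\cA^*\rho_X,0),\qquad \varphi_3=(\delta^{-1}\cB^*\rho_X,0).
\end{equation}
These are admissible test functions, so the three quantities satisfy equations without pressure. This gives pointwise bounds wherever $\chi<1$.

\begin{lemma}\label{lem:point}
If $t\in I$, $\chi(t,\bx)<1$ and $d(y)\geq2\delta$, then at $(t,x,y,z)$
\[
|\tth|\lesssim\delta^4\beta,\qquad |Z|\lesssim\delta^3\beta .
\]
\end{lemma}

\begin{proof}
Take $X=(x,y,z)$. The functions \eqref{eq:tests} are supported in $B=B(\bx)$. For $0\leq n\leq2$ and $i\in\{2,3\}$, they satisfy
\[
\|\nabla^n\varphi_1\|_{L^2}\lesssim\delta^{-\frac32-n},\quad \|\nabla\varphi_1\|_{L^\infty}\lesssim\delta^{-4},\quad
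\|\nabla^n\varphi_i\|_{L^2}\lesssim\delta^{-\frac52-n},\quad \|\nabla\varphi_i\|_{L^\infty}\lesssim\delta^{-7}.
\]
The last bound uses $\|\nabla G\|_{L^1}\leq\delta^{-1}$.

Let $\varphi$ be one of these functions and $b(s)=\int_Bw(s)\cdot\varphi$. By \eqref{eq:compact}, $b$ is absolutely continuous and
\[
\beta|b|+|\de_sb|\lesssim\big(\beta\|\varphi\|_{L^2}+\Lambda\|\varphi\|_{H^2}\big)\|w\|_{L^2(B)}+\|\nabla\varphi\|_{L^\infty}\|w\|_{L^2(B)}^2 .
\]
Choose an interval $I_t\subset I$ of length $1/\beta$ that contains $t$. By \eqref{eq:chi4} and Cauchy--Schwarz,
\[
\int_{I_t}\|w\|^2_{L^2(B)}\,\dd s\lesssim\delta^{11}\beta,\qquad \int_{I_t}\|w\|_{L^2(B)}\,\dd s\lesssim\delta^{11/2}.
\]
Now $|b(t)|\leq\int_{I_t}(\beta|b|+|\de_sb|)\,\dd s$ and $\Lambda\delta^{-2}\leq\beta$. We obtain $|b(t)|\lesssim\beta(\delta^4+\delta^7)$ for $\varphi_1$, and $|b(t)|\lesssim\beta(\delta^3+\delta^4)$ for $\varphi_2$ and $\varphi_3$. The claim follows from $|\psi|\lesssim1$ and $|\psi'|\lesssim\delta^{-1}$.
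\end{proof}

\begin{lemma}\label{lem:small}
We have $\left|\iint a(1-\chi)\,\psi'u^1u^2\right|\lesssim\delta D$.
\end{lemma}

\begin{proof}
Set $g=a(1-\chi)$. By \eqref{eq:chi1}, $|\nabla_hg|+\beta^{-1}|\de_tg|\lesssim\delta^3$. By \eqref{eq:hardy} and $\|u-\tu\|\leq\delta\|\nabla u\|$,
\[
\left|\iint g\psi'\big(u^1u^2-\tu^1\tu^2\big)\right|\lesssim\delta D,
\]
so we may work with $\tu$.

\emph{Step 1: the identity.} On $\{d\geq2\delta\}$, let $F=(F^u,F^\theta)=\rho*(Lw-u\cdot\nabla w)$. Since $u\cdot\nabla w\in L^2(I;L^1)$, the function $F$ and its spatial derivatives are square integrable there. Testing \eqref{eq:compact} with \eqref{eq:tests} gives
\[
\de_t\tth=\beta\tu^2+F^\theta,\qquad \de_tZ=-\beta\psi S\tth+(\de_t\cZ)\tu+\cZ F^u .
\]
We integrate $\de_t(g\tth Z)$ over $I\times\Omega$ and find
\begin{equation}\label{eq:id1}
\iint g\tu^2Z=\iint g\psi\,\tth S\tth-\frac1\beta\iint\tth\big(Z\de_tg+g(\de_t\cZ)\tu\big)-\frac1\beta\iint F\cdot\Phi,
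\end{equation}
where
\[
\Phi=\big(\cA^*(\psi g\tth)+\cB^*(\psi'g\tth),\ gZ\big)
\]
is supported in $\{d\geq2\delta\}$. On the other hand, \eqref{eq:divfree} and an integration by parts in $y$ give
\begin{equation}\label{eq:id2}
\iint g\tu^2Z=\iint g\psi'\tu^2\big(\tu^1-\sigma*\tu^1\big)+\iint g\psi\big(\tu^2S\tu^2-\de_y\tu^2\,T_1\de_y\tu^2\big).
\end{equation}
It remains to show that all terms on the right of \eqref{eq:id1} and \eqref{eq:id2}, other than $\iint g\psi'\tu^1\tu^2$, are $O(\delta D)$.

\emph{Step 2: quadratic terms.} Applying \eqref{eq:skew} on each horizontal plane, the two terms with $S$ are $O(\delta^3D)$ and the term with $T_1$ is $O(\delta D)$. By \eqref{eq:Z}, the second term on the right of \eqref{eq:id1} is $O((\delta^3+\beta^{-1})D)$.

For the term with $\sigma$, we write $\tu^2=-\nabla_h\cdot\int_{-\infty}^y\tu_h$ and integrate by parts in $\bx$. Since $\|\nabla\sigma\|_{L^1}\lesssim\delta$, \eqref{eq:hardy} yields
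\[
\left|\int_\Omega g\psi'\tu^2\,\sigma*\tu^1\right|\lesssim\|u\|\,\big\|\psi'\nabla_h(g\,\sigma*\tu^1)\big\|\lesssim\delta\|u\|\,\|\psi'\tu^1\|\lesssim\delta\|\nabla u\|^2 .
\]

Next, \eqref{eq:hardy} and \eqref{eq:Z} give $\|\Phi\|\lesssim\|\nabla w\|$, while $\|\rho*Lw\|_{L^2(d\geq2\delta)}\lesssim\Lambda\delta^{-1}\|\nabla w\|$. The linear part of $F$ therefore contributes $O(\Lambda\delta^{-1}\beta^{-1}D)=O(\delta D)$.

\emph{Step 3: the cubic term.} What is left is $\beta^{-1}\iint(u\cdot\nabla w)\cdot(\rho*\Phi)$. We have $\|\cA^*\rho\|_{L^1}\lesssim\delta^{-3}$ and $\|\cB^*\rho\|_{L^1}\lesssim\delta^{-2}$. Since $g\neq0$ implies $\chi<1$, Lemma \ref{lem:point} gives
\[
\|\rho*\Phi\|_{L^\infty}\lesssim\delta^{-3}\|\psi g\tth\|_{L^\infty}+\delta^{-2}\|\psi'g\tth\|_{L^\infty}+\|gZ\|_{L^\infty}\lesssim\delta\beta .
\]
The cubic term is thus $\lesssim\delta\iint|u||\nabla w|\lesssim\delta D$.
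\end{proof}

Lemmas \ref{lem:large} and \ref{lem:small} add up to \eqref{eq:goal}, and Proposition \ref{prop:stress} is proved.

\subsection{Proof of Theorem \ref{thm:global}}\label{sub:proof}
Take $\delta=\mu/(10+2C_0)$ and $C_*=(10+2C_0)^{16}$. Then \eqref{eq:beta} is the hypothesis of Proposition \ref{prop:stress}, and $C_0\delta\leq\mu/2$.

Let $s$ be a time from which \eqref{eq:energy} holds. For $t>s$, put $M(t)=\sup_{[s,t]}\|w\|^2$, which is finite by weak continuity. If $t-s>1/2$, choose $a$ as in Proposition \ref{prop:stress} with $I=(s,t)$ and $a=1$ on $[s+1/4,t-1/4]$. Otherwise take $a=0$. In both cases $a=1$ on $(s,t)$ outside a set of measure at most $1/2$. Since $|u^2\,u\cdot\de_yU|\leq|u|^2/2$, we get
\[
\left|\int_s^t\!\!\int_\Omega u^2\,u\cdot\de_yU\right|\leq\frac\mu2\int_s^t\|\nabla w\|^2\,\dd\tau+\frac14M(t).
\]
Inserting this in \eqref{eq:energy} gives
\[
\|w(t)\|^2+\mu\int_s^t\|\nabla w\|^2\,\dd\tau\leq\|w(s)\|^2+\frac12M(t).
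\]
This holds for every $t>s$, and $M$ is nondecreasing. Hence $M(t)\leq2\|w(s)\|^2$, and
\begin{equation}\label{eq:closed}
\|w(t)\|^2+\mu\int_s^t\|\nabla w\|^2\,\dd\tau\leq2\|w(s)\|^2 .
\end{equation}
The case $s=0$ gives the second bound in \eqref{eq:decay}.

For the first bound, set $t_*=2/(\pi^2\mu)$ and $Y(s)=\int_s^\infty\|w\|^2\,\dd\tau$. By \eqref{eq:closed} and the Poincar\'e inequality, $Y(s)\leq t_*\|w(s)\|^2$ for $s=0$ and almost every $s$. Since $\de_sY=-\|w\|^2$, it follows that $Y(s)\leq t_*\e^{-s/t_*}\|w(0)\|^2$. For $t\geq t_*$, we average \eqref{eq:closed} over $s\in(t-t_*,t)$ and obtain
\[
\|w(t)\|^2\leq\frac2{t_*}Y(t-t_*)\leq2\,\e^{1-t/t_*}\|w(0)\|^2 .
\]
For $t\leq t_*$, the final bound follows directly from \eqref{eq:closed}. Since $\sqrt{2\e}<3$ and $1/(2t_*)>2\mu$, the proof is complete. \qed

\section{Oscillating flows analysis}\label{sec:osc}
Let $k=1/\beta$ and $q_n=\sqrt{k^2+n^2\pi^2}$. We look for complex solutions that are independent of $z$, proportional to $\e^{ikx}$, and have $u^3=0$. Let $\mathcal H\subset L^2(\Omega)$ be the space of such fields $w$ with $\nabla\cdot u=0$ and $u^2=0$ on the plates, and let $\PP$ be the orthogonal projection onto it. Up to a common normalizing factor, an orthonormal basis of $\mathcal H$ is
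\[
e_n=q_n^{-1}\big(in\pi\cos n\pi y,\ k\sin n\pi y,\ 0,\ 0\big)\e^{ikx},\qquad f_n=\big(0,\ 0,\ 0,\ \sin n\pi y\big)\e^{ikx},\qquad n\geq1 .
\]
For $U=(\varepsilon y\cos\varpi t,0,0)$, the linearized equation on $\mathcal H$ is
\begin{equation}\label{eq:lin}
\de_tw=-\mathsf Aw+\mathsf Jw+\varepsilon\cos(\varpi t)\,\mathsf Mw,\qquad \mathsf J=\beta\PP J,\qquad \mathsf M=\mathsf M_1+\mathsf M_2,
\end{equation}
with $\mathsf M_1w=-ik\PP(yw)$ and $\mathsf M_2w=-\PP(u^2,0,0,0)$. The nonnegative self-adjoint operator $\mathsf A$ acts as $\nu$ times the no-slip Stokes operator on $u$, and as $\kappa$ times the Dirichlet operator $-\Delta$ on $\theta$.

The operator $\mathsf M_1$ is bounded and skew-adjoint. The operator $\mathsf M_2$ is compact, because $\de_yu^2=-iku^1$. Finally, $\mathsf Je_n=\omega_nf_n$ and $\mathsf Jf_n=-\omega_ne_n$, with $\omega_n=1/q_n$. So $\mathsf J$ is compact and skew-adjoint, with eigenvalues $\pm i\omega_n$ and eigenvectors $e_n^\pm=(e_n\mp if_n)/\sqrt2$. We choose
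\[
\varpi=\omega_1+\omega_2<1,\qquad T=2\pi/\varpi .
\]

\begin{proposition}\label{prop:inviscid}
For all sufficiently small $\varepsilon>0$, the time-$T$ map of \eqref{eq:lin} with $\mathsf A=0$ has an isolated eigenvalue of modulus greater than one.
\end{proposition}

\begin{proof}
In operator norm, this map equals
\[
\e^{T\mathsf J}\Big(1+\varepsilon\int_0^T\cos(\varpi t)\,\e^{-t\mathsf J}\mathsf M\e^{t\mathsf J}\,\dd t+O(\varepsilon^2)\Big).
\]
Among the numbers $\pm\omega_n$ and their limit $0$, only $\omega_1$ and $-\omega_2$ are congruent to $\omega_1$ modulo $\varpi$. So $\lambda_0=\e^{i\omega_1T}$ is an isolated eigenvalue of the unitary operator $\e^{T\mathsf J}$, with eigenspace spanned by $e_1^+$ and $e_2^-$. The compression of the integral to this plane has zero diagonal, and its off-diagonal entries are
\[
\tfrac T2\langle\mathsf Me_1^+,e_2^-\rangle\qquad\text{and}\qquad\tfrac T2\langle\mathsf Me_2^-,e_1^+\rangle .
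\]

To compute them, let $y_{mn}=2\int_0^1y\sin(m\pi y)\sin(n\pi y)\,\dd y$, so that $y_{12}=-16/(9\pi^2)$. The shear is linear in $y$, so $\curl\mathsf Me_n=-iky\curl e_n$ for the velocity parts. Also $\curl e_n$ is a fixed multiple of $q_n\sin(n\pi y)\e^{ikx}$, and $\langle v,e_m\rangle=q_m^{-2}\langle\curl v,\curl e_m\rangle$. Hence
\[
\langle\mathsf Me_n,e_m\rangle=-ik\,y_{mn}\,q_n/q_m,\qquad \langle\mathsf Mf_n,f_m\rangle=-ik\,y_{mn}.
\]
Since $\mathsf M$ does not couple $u$ and $\theta$,
\[
\langle\mathsf Me_1^+,e_2^-\rangle\langle\mathsf Me_2^-,e_1^+\rangle=-\frac{k^2y_{12}^2}4\Big(\frac{q_1}{q_2}-1\Big)\Big(\frac{q_2}{q_1}-1\Big)=\frac{k^2y_{12}^2(q_2-q_1)^2}{4q_1q_2}=:\gamma^2>0 .
\]
By first-order perturbation theory for a semisimple eigenvalue \cite[Chapters II and VII]{Kato}, $\lambda_0$ splits into the eigenvalues $\lambda_0(1\pm\varepsilon\gamma T/2+o(\varepsilon))$.
\end{proof}

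\subsection{Proof of Theorem \ref{thm:unstable}}
Fix $\varepsilon\in(0,1)$ as in Proposition \ref{prop:inviscid}. We show that the unstable eigenvalue survives a small dissipation, by a compactness argument of the kind used in \cite{SF08}.

Write $\mathsf d=(\nu,\kappa)$. Let $P_{\mathsf d}(t,s)$ be the evolution operator of \eqref{eq:lin}, and $C_{\mathsf d}(t,s)$ the one generated by $-\mathsf A+\varepsilon\cos(\varpi t)\mathsf M_1$. Then $\|C_{\mathsf d}(t,s)\|\leq1$. Omitting the arguments $(T,0)$, Duhamel's formula reads
\[
P_{\mathsf d}=C_{\mathsf d}+K_{\mathsf d},\qquad K_{\mathsf d}=\int_0^TC_{\mathsf d}(T,s)\big(\mathsf J+\varepsilon\cos(\varpi s)\mathsf M_2\big)P_{\mathsf d}(s,0)\,\dd s .
\]
The middle factor is compact, and so is $K_{\mathsf d}$.

As $\mathsf d\to0$, the spectral theorem shows that $\e^{-t\mathsf A}\to1$ strongly. All other terms in \eqref{eq:lin} are bounded. By the Dyson series, $P_{\mathsf d}(t,s)$, $C_{\mathsf d}(t,s)$ and their adjoints are uniformly bounded for $0\leq s\leq t\leq T$ and converge strongly to their values at $\mathsf d=0$. Compactness of the middle factor and dominated convergence then give $K_{\mathsf d}\to K_0$ in norm.

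Let $\Gamma$ be a small circle in the resolvent set of $P_0$ that surrounds the unstable eigenvalue and bounds a closed disc in $\{|\lambda|>1\}$. By the Neumann series, $(\lambda-C_{\mathsf d})^{-1}\to(\lambda-C_0)^{-1}$ strongly, uniformly on $\Gamma$. Since $K_0$ is compact, $(\lambda-C_{\mathsf d})^{-1}K_{\mathsf d}$ converges in norm, uniformly on $\Gamma$. The factorization
\[
\lambda-P_{\mathsf d}=(\lambda-C_{\mathsf d})\big(1-(\lambda-C_{\mathsf d})^{-1}K_{\mathsf d}\big)
\]
now shows that $\Gamma$ lies in the resolvent set of $P_{\mathsf d}$ for small $\mathsf d$, and that the resolvents converge strongly and uniformly there.

The Riesz projection of $P_{\mathsf d}$ associated with $\Gamma$ therefore converges strongly to a nonzero projection, and is itself nonzero for small $\mathsf d$. So $P_{\mathsf d}$ has spectrum inside $\Gamma$. As $P_{\mathsf d}$ is a compact perturbation of a contraction, this spectrum consists of eigenvalues. An eigenvector gives an exponentially growing solution of \eqref{eq:lin}, and its real part is the required solution. \qed

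\begin{thebibliography}{99}

\bibitem{CZ26} P. Chen and Z. Zhang, \emph{The stability threshold for Boussinesq equations around stratified Couette flow with unequal viscosity and thermal diffusivity on $\TT\times\RR^2$}, arXiv:2609.29916.

\bibitem{CWZ24} Q. Chen, D. Wei and Z. Zhang, \emph{Transition threshold for the 3D Couette flow in a finite channel}, Mem. Amer. Math. Soc. \textbf{296} (2024).

\bibitem{CZDZ} M. Coti Zelati and A. Del Zotto, \emph{Suppression of lift-up effect in the 3D Boussinesq equations around a stably stratified Couette flow}, arXiv:2309.06426.

\bibitem{CZDZW} M. Coti Zelati, A. Del Zotto and K. Widmayer, \emph{Stability of viscous three-dimensional stratified Couette flow via dispersion and mixing}, arXiv:2402.15312.

\bibitem{DCG26} D. Darrow, E. Carlson and D. Goluskin, \emph{Quartic Lyapunov functions for global fluid stability}, arXiv:2606.18232.

\bibitem{DCT15} E. Deusebio, C. P. Caulfield and J. R. Taylor, \emph{The intermittency boundary in stratified plane Couette flow}, J. Fluid Mech. \textbf{781} (2015), 298--329.

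\bibitem{DC92} C. R. Doering and P. Constantin, \emph{Energy dissipation in shear driven turbulence}, Phys. Rev. Lett. \textbf{69} (1992), 1648--1651.

\bibitem{EP61} A. Eliassen and E. Palm, \emph{On the transfer of energy in stationary mountain waves}, Geofys. Publ. \textbf{22} (1961), 1--23.

\bibitem{FGC22} F. Fuentes, D. Goluskin and S. Chernyshenko, \emph{Global stability of fluid flows despite transient growth of energy}, Phys. Rev. Lett. \textbf{128} (2022), 204502.

\bibitem{G15} B. Gallet, \emph{Exact two-dimensionalization of rapidly rotating large-Reynolds-number flows}, J. Fluid Mech. \textbf{783} (2015), 412--447.

\bibitem{GSA07} B. Galperin, S. Sukoriansky and P. S. Anderson, \emph{On the critical Richardson number in stably stratified turbulence}, Atmos. Sci. Lett. \textbf{8} (2007), 65--69.

\bibitem{GGB15} P. Garaud, B. Gallet and T. Bischoff, \emph{The stability of stratified spatially periodic shear flows at low P\'eclet number}, Phys. Fluids \textbf{27} (2015), 084104.

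\bibitem{GA11} M. Garc\'ia-Villalba and J. C. del \'Alamo, \emph{Turbulence modification by stable stratification in channel flow}, Phys. Fluids \textbf{23} (2011), 045104.

\bibitem{Ho41} E. Hopf, \emph{Ein allgemeiner Endlichkeitssatz der Hydrodynamik}, Math. Ann. \textbf{117} (1941), 764--775.

\bibitem{H61} L. N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. \textbf{10} (1961), 509--512.

\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{K65} R. E. Kelly, \emph{The stability of an unsteady Kelvin--Helmholtz flow}, J. Fluid Mech. \textbf{22} (1965), 547--560.

\bibitem{LLW26} J. Li, Z. Lin and D. Wang, \emph{Nonlinear stability of 3-D plane Couette flow for Boussinesq system in a finite channel}, arXiv:2609.36989.

\bibitem{MS98} A. J. Majda and M. G. Shefter, \emph{Elementary stratified flows with instability at large Richardson number}, J. Fluid Mech. \textbf{376} (1998), 319--350.

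\bibitem{M61} J. W. Miles, \emph{On the stability of heterogeneous shear flows}, J. Fluid Mech. \textbf{10} (1961), 496--508.

\bibitem{Ra19} T. Radko, \emph{Instabilities of a time-dependent shear flow}, J. Phys. Oceanogr. \textbf{49} (2019), 2377--2392.

\bibitem{R20} L. F. Richardson, \emph{The supply of energy from and to atmospheric eddies}, Proc. Roy. Soc. London Ser. A \textbf{97} (1920), 354--373.

\bibitem{SS92} J. F. Scinocca and T. G. Shepherd, \emph{Nonlinear wave-activity conservation laws and Hamiltonian structure for the two-dimensional anelastic equations}, J. Atmos. Sci. \textbf{49} (1992), 5--28.

\bibitem{SF08} R. Shvydkoy and S. Friedlander, \emph{The unstable spectrum of the Navier--Stokes operator in the limit of vanishing viscosity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 713--724.

\end{thebibliography}

\end{document}
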